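\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\prim}{\mathrm{prim}}

\title[Hilbert bases of random lattices]{Hilbert bases of random lattices: mean values and stable limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

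\begin{document}

\begin{abstract}
The size of the Hilbert basis of a planar lattice is essentially a sum of partial quotients. The mean of such sums was found by Yao and Knuth, and their fluctuations are associated with a stable law. We determine the size of the Hilbert basis in every dimension $d\ge3$, for the lattice defined by a random system of linear congruences modulo a prime $p$. The mean is asymptotic to an explicit multiple of $(\log p)^d$, and the typical value to an explicit multiple of $(\log p)^{d-1}\log\log p$. The fluctuations converge to a totally skewed $1$-stable law. No average over $p$ is taken. The same conclusions hold for Graver bases, and they include the case of the embedding dimension of a random cyclic quotient singularity of prime order. The proofs combine the geometry of numbers, homogeneous dynamics and expansion in $\SL_2(\F_p)$.
\end{abstract}

\maketitle

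\section{Introduction}

Let $p$ be a prime, let $0<a<p$, and write
\[
\frac ap=\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{a_n}}}.
\]
By work of Yao and Knuth \cite{YK}, Panov and Liehl (see \cite{ABH} for the history),
\begin{equation}\label{eq:YK}
\frac1{p-1}\sum_{a=1}^{p-1}(a_1+\dots+a_n)\sim\frac6{\pi^2}(\log p)^2 .
\end{equation}
The typical value of the sum is much smaller. Aistleitner, Borda and Hauke \cite{ABH} showed that it concentrates around $\frac{12}{\pi^2}\log p\log\log p$, with deviations of order $\log p$. A stable limit law for sums of partial quotients was found by L\'evy \cite{Levy} for real numbers, and by Bettin and Drappeau \cite{BD} for rationals, with an additional average over the denominator.

These are also theorems about lattices. The \emph{Hilbert basis} $\cH(\Lambda)$ of a lattice $\Lambda\subset\Z^d$ is the minimal generating set of the monoid $\Lambda\cap\R_{\ge0}^d$. For the lattice $\{x\in\Z^2:x_1\equiv ax_2\bmod p\}$, its size is the sum of every second partial quotient of $a/p$, up to a bounded error.

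In higher dimension, Hilbert bases are the minimal solutions of linear Diophantine systems, the generators of toric rings, and the pieces from which test sets in integer programming are built \cite{Sturmfels}. Their worst case is known to be bad. The congruence $x_1+\dots+x_d\equiv0\bmod p$ has $\binom{p+d-1}{d-1}$ minimal solutions, and several computational problems about Hilbert bases, including counting, are hard \cite{HW,HJK}.

Average-case results exist for a closely related object, the Klein polyhedron, whose statistics are the subject of problems of Arnold \cite{Arnold}. Kontsevich and Suhov \cite{KS} treated generic real lattices. For integer lattices, Illarionov and Slinkin \cite{IS} found the order of the mean number of vertices. Illarionov \cite{I13,I18} obtained asymptotic formulas, of order $(\log\det\Lambda)^{d-1}$, for the mean number of facets of given types. Such quantities generalise the length of a continued fraction and the frequency of a fixed digit. The size of the Hilbert basis generalises the sum of the digits, and for $d\ge3$ we know of no earlier determination of even its mean or typical order of magnitude. Two questions arise.

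\medskip
\noindent\textbf{What is the analogue of \eqref{eq:YK} for Hilbert bases in dimension $d\ge3$?}

\medskip
\noindent\textbf{How large is a typical Hilbert basis, and does its size obey a limit law?}

\medskip
We settle both questions for lattices defined by congruences to a prime modulus.

\subsection{Statement of results in higher dimension}
Fix integers $d\ge3$ and $1\le r\le d-1$, and put $k=d-r$. Choose a subspace $\mathcal C\subset\F_p^d$ of codimension $r$ uniformly at random, and let
\[
\Lambda=\{x\in\Z^d: x\bmod p\in\mathcal C\}.
\]
Thus $\Lambda$ is the set of solutions of $r$ random, linearly independent congruences. Define
\[
w_{d,k}=\frac1{d!}\sum_{j=0}^k(-1)^j\binom dj(k-j)^d,\qquad
v_{d,k}=\frac1{(d-1)!}\sum_{j=0}^k(-1)^j\binom dj(k-j)^{d-1}.
\]
These are the values at $k$ of the distribution function and of the density of a sum of $d$ independent uniform variables on $[0,1]$. All limits below are taken as $p\to\infty$ through the primes.

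Our first theorem gives the mean.

\begin{thm}\label{thm:mean}
We have
\[
\E\,\#\cH(\Lambda)=\frac{w_{d,k}}{(d-1)!\,\zeta(d)}(\log p)^d+O_d\big((\log p)^{d-1/2}\big).
\]
\end{thm}

Our second theorem gives the distribution. Let $Z$ be the $1$-stable random variable with
\[
\E e^{i\tau Z}=e^{\Psi(\tau)},\qquad
\Psi(\tau)=\int_0^\infty\big(e^{i\tau z}-1-i\tau z1_{z\le1}\big)\frac{dz}{z^2},
\]
and put
\[
T=\frac{v_{d,k}}{\zeta(d)}(\log p)^{d-1}.
\]

\begin{thm}\label{thm:stable}
There is a constant $\kappa_d$, depending only on $d$, such that
\[
\frac{(d-1)!\,\#\cH(\Lambda)}{T}-\log T-\kappa_d\longrightarrow Z
\]
in distribution. In particular,
\[
\frac{\#\cH(\Lambda)}{(\log p)^{d-1}\log\log p}\longrightarrow\frac{v_{d,k}}{(d-2)!\,\zeta(d)}
\quad\text{in probability.}
\]
\end{thm}

\begin{rem}
For $r=1$ the lattice is given by one congruence $a_1x_1+\dots+a_dx_d\equiv0\bmod p$. Then $\#\cH(\Lambda)$ is the minimal number of generators of the ring of invariants of $\Z/p\Z$ acting on $\mathbb C^d$ with weights $a_i$, that is, the embedding dimension of the singularity $\frac1p(a_1,\dots,a_d)$. Here $w_{d,k}=1-1/d!$ and $v_{d,k}=1/(d-1)!$. For threefolds, the mean and typical values are therefore asymptotic to
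\[
\frac{5}{12\zeta(3)}(\log p)^3\qquad\text{and}\qquad\frac1{2\zeta(3)}(\log p)^2\log\log p .
\]
The case $r=d-1$ describes a random simplicial cone of multiplicity $p$.
\end{rem}

\begin{rem}
Formally putting $d=2$ gives one half of each of the two classical constants above, as it should. Our proofs use $d\ge3$ and the primality of $p$. They give neither a rate in Theorem \ref{thm:stable} nor a closed form for $\kappa_d$.
\end{rem}

The main step is to show that almost all of the Hilbert basis lies on hyperplanes at lattice distance one from the origin. Such a hyperplane corresponds to a positive dual vector, and the number of basis elements on it is approximately inversely proportional to the product of the coordinates of that vector. The approximation can fail for individual lattices, and we prove that it holds on average. This gives Theorem \ref{thm:mean}, and reduces Theorem \ref{thm:stable} to two further statements.

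The first is a law of large numbers for the basis elements whose normalised product of coordinates is bounded. We write their number as a Birkhoff integral of a discontinuous function on the space of lattices. Counts of extremal lattice vectors are expressed in this way by Kontsevich and Suhov \cite{KS} for Klein polyhedra, and by Aggarwal and Ghosh \cite{AG} for best approximations.

The second is a Poisson-type law for dual vectors with small product of coordinates. For random real lattices, laws of this kind appear in work of Dolgopyat and Fayad \cite{DF} and of Bj\"orklund and Gorodnik \cite{BjG}. To work at a single modulus, we order the dual vectors by the ratio of their first two coordinates. On each side of the ratio $1$, averaging over integer shears permits a conditioning argument in the style of Freedman \cite{Freedman}. The two sides are then decoupled by the flattening lemma of Bourgain and Gamburd \cite{BG}. Moshchevitin, Murphy and Shkredov \cite{MMS} used expansion in a similar way to match the two halves of a continued fraction.

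\section{Main Results}

Let $\Lambda'=p\Lambda^*=\{y\in\Z^d:y\bmod p\in\mathcal C^\perp\}$, so that $x\cdot y\in p\Z$ for $x\in\Lambda$ and $y\in\Lambda'$. Inequalities between vectors are understood coordinatewise. Define
\[
\cH^1(\Lambda)=\{x\in\Lambda: x\ge0,\ x\cdot y=p\text{ for some }y\in\Lambda'\text{ with }y>0\}.
\]
If $y\in\Lambda'$ is positive, then $z\cdot y\ge p$ for every nonzero $z\ge0$ in $\Lambda$. Hence $\cH^1(\Lambda)\subset\cH(\Lambda)$. Let $\cH^\partial(\Lambda)$ be the set of elements of $\cH(\Lambda)$ with a zero coordinate. Finally, let $\Sigma$ be the set of sign vectors $\sigma\in\{\pm1\}^d$ with $\sigma_d=1$. Sign vectors act on $\R^d$ coordinatewise, and $\sigma\Lambda$ has the same law as $\Lambda$.

Theorems \ref{thm:mean} and \ref{thm:stable} are contained in the following statement.

\begin{thm}\label{thm:main}
There is a constant $\kappa_d$ such that the following hold for all $1\le r\le d-1$.
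\begin{itemize}
\item[(i)] Both $\#\cH(\Lambda)$ and $\#\cH^1(\Lambda)$ have expectation
\[
\frac{w_{d,k}}{(d-1)!\,\zeta(d)}(\log p)^d+O_d\big((\log p)^{d-1/2}\big).
\]
\item[(ii)] The random variables
\[
\frac{(d-1)!\,\#\cH(\sigma\Lambda)}{T}-\log T-\kappa_d\qquad(\sigma\in\Sigma)
\]
converge jointly in distribution to independent copies of $Z$.
\item[(iii)] The variables $\#(\cH(\Lambda)\setminus\cH^1(\Lambda))/T$ are tight. Moreover, $\#\cH^\partial(\Lambda)/T\to0$ in probability, and $\E\,\#\cH^\partial(\Lambda)\ll_d(\log p)^{d-1/2}$.
\end{itemize}
\end{thm}

The \emph{Graver basis} of $\Lambda$ is $\mathcal G(\Lambda)=\bigcup_{\sigma\in\{\pm1\}^d}\sigma\cH(\sigma\Lambda)$.

\begin{cor}
We have $\E\,\#\mathcal G(\Lambda)\sim2^d\,\E\,\#\cH(\Lambda)$, and
\[
\frac{(d-1)!\,\#\mathcal G(\Lambda)}{2^dT}-\log(2^{d-1}T)-\kappa_d\longrightarrow Z
\quad\text{in distribution.}
\]
\end{cor}

\begin{proof}
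The sets in the union overlap only on coordinate hyperplanes. So $\#\mathcal G(\Lambda)$ equals $2\sum_{\sigma\in\Sigma}\#\cH(\sigma\Lambda)$ up to an error which is negligible by (iii). Since $n\Psi(\tau/n)=\Psi(\tau)+i\tau\log n$, the average of $n$ independent copies of $Z$ has the law of $Z+\log n$. Now apply (i) and (ii).
\end{proof}

\begin{rem}
The Klein polyhedron is the convex hull of the nonzero points of $\Lambda\cap\R^d_{\ge0}$. A lattice point of it lies on a compact face exactly when it minimises a linear form with positive coefficients. The set of such points lies between $\cH^1(\Lambda)$ and $\cH(\Lambda)$. Its size therefore has the same asymptotic mean and typical value as $\#\cH(\Lambda)$.
\end{rem}

\section{Irreducible vectors}

For any lattice $\Gamma\subset\R^n$, let $\cH(\Gamma)$ be the set of nonzero $x\ge0$ in $\Gamma$ such that $0$ and $x$ are the only points of $\Gamma$ in $\prod_i[0,x_i]$. For sublattices of $\Z^n$ this is the Hilbert basis. We use the supremum norm and write $\one=(1,\dots,1)$. We denote the first minimum by $\lambda(\Gamma)$ and the covering radius by $\rho(\Gamma)$. Recall from \cite{Cassels} that $\Gamma$ has a basis whose lengths have product $O_n(\det\Gamma)$, and that
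\begin{equation}\label{eq:transference}
\rho(\Gamma)\lambda(\Gamma^*)\ll_n1,\qquad \rho(\Gamma)\lambda(\Gamma)^{n-1}\ll_n\det\Gamma .
\end{equation}

The next lemma attaches a dual vector to each irreducible vector.

\begin{lem}\label{lem:geometry}
There is $C_0=C_0(d)\ge1$ such that the following hold for every lattice $\Gamma\subset\R^n$ with $n\le d$.
\begin{itemize}
\item[(i)] If $\Gamma\cap[0,1]^n=\{0\}$, then there is $u\in\Gamma^*$ with $0<\|u\|\le C_0$.
\item[(ii)] If $\one\in\cH(\Gamma)$, then there is $u\in\Gamma^*$ with $u\cdot\one=1$ and $\|u\|\le C_0$.
\item[(iii)] Suppose that $n\ge2$, $\one\in\cH(\Gamma)$, $u\in\Gamma^*$ and $u\cdot\one=1$. If $\Gamma\cap u^\perp$ has covering radius $\rho\le1/8$ in $u^\perp$, then $u_i>-4\rho$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) the centre of the cube shows that $\rho(\Gamma)\ge1/2$, and \eqref{eq:transference} applies.

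For (ii), note that $\one$ is primitive in $\Gamma$. Let $\pi$ be the orthogonal projection along $\one$. Choose $z_1,\dots,z_{n-1}\in\Gamma$ whose projections form a basis of $\pi\Gamma$ with $\prod_j\|\pi z_j\|\ll\det\pi\Gamma$. The closed interval between the least and the greatest coordinate of $z_j$ contains an integer, since otherwise a point of $z_j+\Z\one$ would lie in $(0,1)^n$. After subtracting a multiple of $\one$ we may assume that this integer is $0$, and then $\|z_j\|\le2\|\pi z_j\|$. The vectors $\one,z_1,\dots,z_{n-1}$ form a basis of $\Gamma$. The first vector $u$ of the dual basis satisfies
\[
\|u\|\ll\frac{\prod_j\|z_j\|}{\det\Gamma}\ll1 .
\]

For (iii), suppose that $u_i\le-4\rho$. The point $2\rho\one+(2\rho/|u_i|)e_i$ lies in $u^\perp$ and in $[2\rho,3/4]^n$. A point of $\Gamma$ within distance $\rho$ of it lies in $(0,1)^n$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

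From now on $L=\log p$, the prime $p$ is large, and implied constants may depend on $d$. Put
\[
V(x)=\frac{x_1\cdots x_d}{p^r},\qquad \e(y)=\frac{|y_1\cdots y_d|}{p^k}.
\]
Let $\chi(s)$ equal $0$ for $s\le1$, equal $s-1$ for $1\le s\le2$, and equal $1$ for $s\ge2$. Let $A\ge2^d$ be a parameter. Define $\theta_A(\e)$ to be the mean of $\chi(z_1\cdots z_d/(A\e))$ for $z$ uniform on the simplex $\{z>0:\sum z_i=1\}$. Then $0\le\theta_A\le1$, the function $\theta_A$ is Lipschitz in $\log\e$, and
\begin{equation}\label{eq:theta}
\theta_A(\e)=0\quad(\e\ge1),\qquad 1-\theta_A(\e)\ll_A\e^{1/d}.
\end{equation}
Writing $\Lambda'_\prim$ for the set of primitive vectors of $\Lambda'$, we define
\[
h_A(\Lambda)=\sum_{\substack{x\in\cH(\Lambda)\\x>0}}\big(1-\chi(V(x)/A)\big),\qquad
D_A(\Lambda)=\sum_{\substack{y\in\Lambda'_\prim\\0<y_i<p}}\frac{\theta_A(\e(y))}{(d-1)!\,\e(y)} .
\]
For $\cA\in\{\cH,\cH^1\}$, put
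\[
\cE_A(\cA)=\Big|\sum_{x\in\cA(\Lambda)}\chi(V(x)/A)-D_A(\Lambda)\Big|+\#\cH^\partial(\Lambda).
\]
Finally, let $\eta=1/(2d+2)$. The proof rests on three propositions, in each of which $A$ is fixed.

\begin{prop}\label{prop:approx}
There are events $\Omega_p$ with $\Pb(\Omega_p)\to1$ such that, for $\cA\in\{\cH,\cH^1\}$,
\[
\E\,\cE_A(\cA)\ll_AL^{d-1/2},\qquad
\limsup_{p\to\infty}\frac1T\,\E\big[\cE_A(\cA)1_{\Omega_p}\big]\ll A^{-\eta/2}.
\]
Moreover,
\[
\E D_A(\Lambda)=\frac{w_{d,k}}{(d-1)!\,\zeta(d)}L^d+O_A(L^{d-1/2}).
\]
\end{prop}

\begin{prop}\label{prop:birkhoff}
There is a constant $c(A)$, depending only on $d$ and $A$, such that $h_A(\Lambda)/T\to c(A)$ in mean.
\end{prop}

\begin{prop}\label{prop:stable}
Let $c'(A)=\int_0^1(\theta_A(\e)-1)\,d\e/\e$. The random variables
\[
\frac{(d-1)!\,D_A(\sigma\Lambda)}T-\log T-c'(A)\qquad(\sigma\in\Sigma)
\]
converge jointly in distribution to independent copies $Z_\sigma$ of $Z$.
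\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:approx}--\ref{prop:stable}]
The definitions give
\[
|\#\cH-h_A-D_A|\le\cE_A(\cH),\qquad
0\le\#\cH-\#\cH^1\le h_A+\cE_A(\cH)+\cE_A(\cH^1).
\]
Taking $A=2^d$ proves (i), together with the tightness and the bound on the expectation in (iii). Letting $A\to\infty$ in Proposition \ref{prop:approx} shows that $\#\cH^\partial/T\to0$ in probability.

For (ii), let $W_p$ be the vector with coordinates $(d-1)!\,\#\cH(\sigma\Lambda)/T-\log T$, and put $\kappa(A)=(d-1)!\,c(A)+c'(A)$. For each $A$, the vector $W_p$ is the sum of two terms. The first converges in distribution to $(Z_\sigma+\kappa(A))_\sigma$. The second, restricted to an event of probability $1-o(1)$, has mean norm $O(A^{-\eta/2})+o(1)$. Hence $(W_p)$ is tight, and every subsequential limit is the limit in distribution of $(Z_\sigma+\kappa(A))_\sigma$ as $A\to\infty$. It follows that $\kappa(A)$ converges to a number $\kappa_d$ and that $W_p\to(Z_\sigma+\kappa_d)_\sigma$. Since $\kappa(A)$ does not depend on $r$, neither does $\kappa_d$.
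\end{proof}

\section{Notation and counting lemmas}

The remaining sections prove the three propositions. Let $x,y\in\Z^d$ be nonzero modulo $p$. Then
\begin{equation}\label{eq:prob}
\Pb(x\in\Lambda)=\frac{p^k-1}{p^d-1}\le p^{-r},\qquad
\Pb(y\in\Lambda')=\frac{p^r-1}{p^d-1}\le p^{-k}.
\end{equation}
Given $x\in\Lambda$, the space $\mathcal C^\perp$ is a uniform $r$-dimensional subspace of $x^\perp$. Therefore
\begin{equation}\label{eq:joint}
\Pb(x\in\Lambda,\ y\in\Lambda')=p^{1-d}(1+O(1/p))\qquad\text{if }x\cdot y\equiv0\bmod p.
\end{equation}
A vector of $\Lambda'$ which is nonzero modulo $p$ is primitive in $\Lambda'$ if and only if it is primitive in $\Z^d$. We use this without further comment.

\subsection{Boxes}
A \emph{cell} is the set $\{0\}$ or an interval $\pm[2^n,2^{n+1})$ with $1\le2^n<p$. Its \emph{size} is the number of integers in it. A \emph{box} is a product of cells. Boxes for the variable $x$ are called $Q$ and have sizes $X_i$. Boxes for the variable $y$ are called $R$ and have sizes $Y_i$. We put
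\[
|Q|=\prod_i X_i,\qquad|R|=\prod_i Y_i,\qquad V_Q=|Q|/p^r,\qquad\e_R=|R|/p^k .
\]
The \emph{coordinates of $Q$} are $x_i/X_i$, and similarly for $R$.

Let $M=e^{\sqrt L}$. A box is \emph{central} if the logarithm of each of its sizes is at distance at least $\sqrt L$ from $\{0,L/2,L\}$. In particular, its sizes lie in $[M,p/M]$. The number $|Q|$ is a power of $2$, which we call the \emph{level} of $Q$. There are $O(L)$ levels, and
\begin{equation}\label{eq:boxes}
\text{each level has $O(L^{d-1})$ boxes, of which $O(L^{d-3/2})$ are not central.}
\end{equation}
This remains true if $\sqrt L$ is replaced by $2\sqrt L$ in the definition.

\subsection{Counting lattice points}
A \emph{standard weight} is a function $\psi_01_E$, where $E$ is a convex subset of a ball of radius $O(1)$ about the origin, and $\psi_0$ has supremum and Lipschitz constant $O(1)$. Let $\Gamma$ be a lattice with covering radius $\rho\le1$, and let $\psi$ be a standard weight. Tiling by a fundamental domain of diameter $O(\rho)$ gives, for every coset of $\Gamma$,
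\begin{equation}\label{eq:count}
\det\Gamma\sum_{z\in z_0+\Gamma}\psi(z)=\int\psi+O(\rho).
\end{equation}

\begin{lem}\label{lem:primitive}
Let $\Gamma\subset\R^d$, $\rho$ and $\psi$ be as above. Suppose that $m\Gamma\setminus\{0\}$ does not meet $E$ for $m>m_0$. Then
\[
\det\Gamma\sum_{z\in\Gamma_\prim}\psi(z)=\frac1{\zeta(d)}\int\psi+O(\rho+m_0\rho^d).
\]
\end{lem}

\begin{proof}
Apply M\"obius inversion. For $m\le1/\rho$, equation \eqref{eq:count} shows that $\det\Gamma$ times the sum over $m\Gamma\setminus\{0\}$ is $m^{-d}\int\psi+O(m^{1-d}\rho+\rho^d)$. For $1/\rho<m\le m_0$ this quantity is $O(\rho^d)$, because $E/m$ lies in a ball of radius $O(\rho)$. Now sum over $m$, using $d\ge3$.
\end{proof}

One may always take $m_0\ll1/\lambda(\Gamma)$. For $\Z^d$ and a box $R$ without zero cells, written in the coordinates of $R$, one may take $m_0\ll\min Y_i$. The error is then $O(1/\min Y_i)$.

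Let $\delta(x\cdot y-p)\,dx$ denote surface measure on the hyperplane $x\cdot y=p$, divided by the Euclidean length of $y$. For a box $Q$ without zero cells, put
\[
I_Q(\psi,y)=\int_Q\psi(x)\,\delta(x\cdot y-p)\,dx .
\]
If the hyperplane meets $Q$, then $\max_i X_i|y_i|\gg p$. Hence $I_Q(1,y)\ll|Q|/p$. Now let $\Gamma\subset\Z^d$ be a lattice with $\Gamma\cdot y=m\Z$, where $m\in\{1,p\}$. Suppose that, in the coordinates of $Q$, the weight $\psi$ is standard and $\Gamma\cap y^\perp$ has covering radius $\rho\le1$. Applying \eqref{eq:count} inside the hyperplane gives
\begin{equation}\label{eq:slice}
\sum_{\substack{x\in\Gamma\cap Q\\x\cdot y=p}}\psi(x)=\frac m{\det\Gamma}\Big(I_Q(\psi,y)+O(\rho|Q|/p)\Big).
\end{equation}

\subsection{Pairs of dual vectors}

\begin{lem}\label{lem:pairs}
Let $1\le M_1\le p^{1/4}$, and let $Y_i,Y_i'\in[1,p/M_1]$ be less than $p$. Put $W_i=(Y_iY_i')^{1/2}$ and $W=\prod W_i$. The expected number of linearly independent pairs $y,y'\in\Lambda'$ with $0<|y_i|\le Y_i$ and $|y_i'|\le Y_i'$ for all $i$ is
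\[
\ll\Big(\frac W{p^k}\Big)^2+\frac W{p^k}\cdot\frac{L^2}{M_1}.
\]
\end{lem}

\begin{proof}
A pair which is independent modulo $p$ lies in $\Lambda'$ with probability at most $p^{-2k}$. These pairs contribute $O(W^2p^{-2k})$. Any other pair satisfies $y'\equiv cy$ for some $c\in\F_p^\times$, and lies in $\Lambda'$ with probability at most $p^{-k}$. Since $k\le d-1$, it suffices to show that the number of such integer pairs is $O(W^2p^{1-d}+WL^2/M_1)$.

Each $(y_i,y_i')$ is a nonzero point of $\Gamma_c=\{(s,s')\in\Z^2:s'\equiv cs\bmod p\}$ in the rectangle $[-Y_i,Y_i]\times[-Y_i',Y_i']$. Let $n_i(c)$ be the number of these points. Let $J(c)$ be the set of $i$ for which they do not span $\R^2$. If $i\notin J(c)$, then $n_i(c)\ll W_i^2/p\le W_i/M_1$.

Suppose that $i\in J(c)$ and $n_i(c)>0$. The points are then multiples of one primitive vector $(a,b)\in\Z^2$. As the multipliers are prime to $p$, this vector lies in $\Gamma_c$. Thus $ab\ne0$, the vector determines $c$, and $n_i(c)\le2W_i|ab|^{-1/2}$. Consequently
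\begin{equation}\label{eq:ni}
\sum_cn_i(c)\ll W_i^2,\qquad\sum_{c:\,i\in J(c)}n_i(c)^2\ll W_i^2L^2 .
\end{equation}

We sum $\prod_in_i(c)$ over the $c$ with a given set $J(c)=J$. If $|J|\le1$, the first bound in \eqref{eq:ni} gives $O(W^2p^{1-d})$. If $2\le|J|<d$, apply the Cauchy--Schwarz inequality to two indices of $J$, and the pointwise bounds to the others. This gives $O(WL^2/M_1)$.

Finally let $|J|=d$. An independent pair can arise from $c$ only if two indices have non-proportional directions $(a,b)$ and $(a',b')$. Then
\[
p\le|ab'-a'b|\le2|ab|\,|a'b'|,
\]
so $n_l(c)\ll W_lp^{-1/4}$ for some $l$. Since $d\ge3$, we can apply the Cauchy--Schwarz inequality to two indices other than $l$. The contribution is $O(WL^2p^{-1/4})$.
\end{proof}

\subsection{The quadric $x\cdot y=p$}

\begin{lem}\label{lem:quadric}
Fix $C\ge1$. Let $n\le d$, and let $Q\subset\R_{>0}^n$ be a box. Consider the integer solutions of $x\cdot y=p$ with $x\in Q$ and $|y_i|\le2Cp/X_i$ for all $i$.
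\begin{itemize}
\item[(i)] Their number is $O_C(p^{n-1})$.
\end{itemize}
Suppose in addition that $n=d$, that $Q$ is central, and that $1\le K\le M^{1/3}$.
\begin{itemize}
\item[(ii)] The number of solutions with $|y_l|\le2p/(KX_l)$ for some $l$ is $O_C(p^{d-1}/K)$.
\item[(iii)] Let $R$ be a box with $p/K\le X_iY_i\le Cp$ for all $i$. The number of solutions with $y\in R$ is
\[
\sum_{y\in R\cap\Z^d_\prim}I_Q(1,y)+O_C(p^{d-1}/K).
\]
\end{itemize}
\end{lem}

\begin{proof}
In (ii) we fix $l$. In each case and for each $i$, rename $x_i,y_i$ as $s_i,b_i$, where $s_i$ has the shorter range. Denote the lengths of the ranges by $S_i\le B_i$. In (i) we have $S_i\ll\sqrt p\ll B_i$. In (ii) and (iii), centrality gives $S_i\ll\sqrt p/M$ and $B_i\gg\sqrt pM/K$.

Fix $s$ for which $s\cdot b=p$ has a solution in the given range. Then $|s_j|B_j\gg p$ for some $j$. Also $s$ is primitive, because its greatest common divisor divides $p$ and $0<|s_j|<p$. The solutions $b$ lie in a coset of $\Z^n\cap s^\perp$. In the coordinates $b_i/B_i$, this lattice has covolume $\gg p/\prod B_i$. It contains the independent vectors $s_je_i-s_ie_j$ for $i\ne j$, so its covering radius is $O(\max S_i/\min B_i)=O(1)$. There are thus $O(\prod B_i/p)$ values of $b$. Summing over $s$ proves (i) and (ii).

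In (iii), let $\mathcal S$ and $\mathcal B$ be the boxes for $s$ and $b$. The covering radius is now $O(K/M^2)$. By \eqref{eq:slice}, the number of solutions is
\[
\sum_{s\in\mathcal S\cap\Z^d_\prim}I_{\mathcal B}(1,s)+O(p^{d-1}K/M^2).
\]
The quantity $pI_{\mathcal B}(1,s)/|\mathcal B|$ is the density at $1$ of $\sum_is_ib_i/p$, for $b$ uniform in $\mathcal B$. The summands are independent and have densities bounded by $K$. Multiplying one $s_i$ by $1+t$, with $t$ small, changes the density of that summand by $O(|t|)$ in $L^1$. It therefore changes the density of the sum by $O(K|t|)$ uniformly. So this quantity is $K$ times a standard weight in the coordinates of $\mathcal S$.

All sizes are at least $M/K$. Lemma \ref{lem:primitive} now shows that the sum over $s$ equals
\[
\frac1{\zeta(d)}\int_RI_Q(1,y)\,dy+O(p^{d-1}K^2/M).
\]
Here we used that $\int_{\mathcal S}I_{\mathcal B}(1,s)\,ds$ and $\int_RI_Q(1,y)\,dy$ both equal the integral of $\delta(x\cdot y-p)$ over $Q\times R$. The same argument gives the same value for $\sum_{y\in R\cap\Z^d_\prim}I_Q(1,y)$.
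\end{proof}

\section{Approximation on average}

Since $p\Z^d\subset\Lambda$, the only possible elements of $\cH(\Lambda)$ outside $[0,p)^d$ are $pe_1,\dots,pe_d$. They do not affect Proposition \ref{prop:approx}, and we omit them from $\cH(\Lambda)$ in this section. We begin with a bound valid for every box.

\begin{lem}\label{lem:universal}
For every box $Q\subset\R^d_{\ge0}$,
\[
\E\,\#(\cH(\Lambda)\cap Q)\ll\min(1,V_Q),\qquad\Pb(\cH(\Lambda)\cap Q\ne\emptyset)\ll1/V_Q .
\]
\end{lem}

\begin{proof}
The expectation is at most $V_Q$ by \eqref{eq:prob}. Let $J=\{i:X_i>C_0\}$ and $n=|J|$. If $n=0$, then $|Q|\ll1$ and the lemma is clear. So assume $n\ge1$. The dual of $\Lambda\cap\R^J$ is $p^{-1}\Lambda'_J$, where $\Lambda'_J$ is the projection of $\Lambda'$ to $\R^J$.

Let $x\in\cH(\Lambda)\cap Q$, and rescale $\R^J$ by the coordinates of $x$. If all cells outside $J$ are $\{0\}$, apply Lemma \ref{lem:geometry}(ii) to $\Lambda\cap\R^J$. Otherwise apply Lemma \ref{lem:geometry}(i). In both cases we obtain a nonzero $y\in\Lambda'_J$ with
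\[
|y_i|\le C_0p/X_i<p\qquad(i\in J).
\]
In the first case we also have $x\cdot y=p$.

There are $O(p^n/|Q|)$ such integer vectors $y$, and each has $p^{d-n}$ extensions to $\F_p^d$. By \eqref{eq:prob}, the probability that one of them lies in $\Lambda'_J$ is $O(p^{d-k}/|Q|)=O(1/V_Q)$.

In the first case there are $O(p^{n-1})$ possible pairs $(x,y)$, by Lemma \ref{lem:quadric}(i). In the second case there are $O(p^n)$ pairs, but only $p^{d-n-1}$ extensions of $y$ are orthogonal to $x$ modulo $p$. In both cases \eqref{eq:joint} bounds the expectation by $O(1)$.
\end{proof}

The next lemma compares the Hilbert basis with the positive dual vectors. It is the main step of the paper.

\begin{lem}\label{lem:key}
Let $Q\subset\R^d_{>0}$ be a central box with $V_Q\ge1$, and put $K=\min(V_Q,M)^\eta$. Let $\psi$ be a standard weight in the coordinates of $Q$. Then, for $\cA\in\{\cH,\cH^1\}$,
\[
\E\,\Big|\sum_{x\in\cA(\Lambda)\cap Q}\psi(x)-p^{1-r}\sum_{\substack{y\in\Lambda'_\prim\\y>0}}I_Q(\psi,y)\Big|\ll K^{-1/2}.
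\]
\end{lem}

\begin{proof}
Write $V=V_Q$. We have $p^{1-r}I_Q(\psi,y)\ll V$. For $y>0$, this term vanishes unless $y_i\le p/X_i$ for all $i$, and the expected number of such $y$ is at most $1/V$. With Lemma \ref{lem:universal}, this proves the result for bounded $K$. So assume that $K$ is large in terms of $d$.

By a \emph{pair} we mean $(x,y)\in(\Lambda\cap Q)\times\Lambda'$ such that $x\cdot y=p$ and $y$ lies in a box $R$ with $X_iY_i\le C_0p$ for all $i$. The vector $y$ of a pair is primitive. By Lemma \ref{lem:geometry}(ii), every $x\in\cH(\Lambda)\cap Q$ occurs in a pair.

Call such a box $R$ \emph{wide} if $X_iY_i\ge p/K$ for all $i$. There are $O((\log K)^d)$ wide boxes, and each has $\e_R\ll1/V$. By Lemma \ref{lem:quadric}(ii) and \eqref{eq:joint}, the expected number of pairs from the other boxes is $O(1/K)$. By \eqref{eq:prob}, those boxes also contribute $O(1/K)$ in mean to the second sum of the lemma.

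Let $R$ be wide. Call $y\in\Lambda'_\prim\cap R$ \emph{good} if there is no $y'\in\Lambda'\setminus\R y$ with $|y_i'|\le2K^2p/X_i$ for all $i$. A pair is good if its $y$ is good. We make three observations.

\medskip
\noindent\textbf{Observation 1:} The expected number of $y\in\Lambda'_\prim\cap R$ which are not good is $O(K^{-2}V^{-1})$. If $y$ is good, then $\Lambda\cap y^\perp$ has covering radius $O(K^{-2})$ in the coordinates of $Q$.

\noindent\textbf{Explanation:} Apply Lemma \ref{lem:pairs} with $W\ll K^dp^k/V$ and $M_1=M/(2K^2)$. The expected number is
\[
\ll\frac{K^{2d}}{V^2}+\frac{K^{d+2}L^2}{VM}.
\]
This is $O(K^{-2}V^{-1})$, since $K^{2d+2}\le V$ and $K^{d+4}\le M^{7/8}$.

In the coordinates of $Q$, the dual lattice consists of the vectors $(X_iy_i'/p)_i$ with $y'\in\Lambda'$, and $y$ corresponds to a vector of length $O(1)$. The dual of $\Lambda\cap y^\perp$ is the projection of this lattice along that vector. A nonzero projection of length at most $K^2$ has a lift of length $K^2+O(1)\le2K^2$. This is impossible if $y$ is good, and \eqref{eq:transference} gives the claim.

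\medskip
\noindent\textbf{Observation 2:} Let $G_R(\psi)$ be the sum of $\psi(x)$ over the good pairs with $y\in R$, and let
\[
G_R^*(\psi)=p^{1-r}\sum_{y\in\Lambda'_\prim\cap R}I_Q(\psi,y).
\]
Then $\E|G_R(\psi)-G_R^*(\psi)|\ll K^{-2}$. The expected number of pairs with $y\in R$ which are not good is $O(1/K)$.

\noindent\textbf{Explanation:} For primitive $y$ we have $\Lambda\cdot y=p\Z$. By \eqref{eq:slice}, each good $y$ contributes $O(VK^{-2})$ to the difference. Every other $y$ contributes $O(V)$. The first claim now follows from Observation 1 and $\e_R\ll1/V$.

By Lemma \ref{lem:quadric}(iii), \eqref{eq:prob} and \eqref{eq:joint}, the expected number of all pairs with $y\in R$ is $\E G_R^*(1)+O(1/K)$. Subtracting $\E G_R(1)$ proves the second claim.

\medskip
\noindent\textbf{Observation 3:} If $(x,y)$ is a good pair, then $x$ occurs in no other pair. Moreover, $x\in\cA(\Lambda)$ if and only if $y>0$.

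\noindent\textbf{Explanation:} In a second pair $(x,y')$ we would have $y'\notin\R y$ and $|y_i'|\le2C_0p/X_i$, contradicting goodness. If $y>0$, then $x\in\cH^1(\Lambda)$. Conversely, let $x\in\cH(\Lambda)$. Rescale by the coordinates of $x$, and put $u_i=x_iy_i/p$. Lemma \ref{lem:geometry}(iii) and Observation 1 give $u_i\ge-O(K^{-2})$. Since $R$ is wide, $|u_i|\ge1/K$. Hence $u_i>0$.

\medskip
By Observation 3, the difference between $\sum_{x\in\cA(\Lambda)\cap Q}\psi(x)$ and the sum of $G_R(\psi)$ over the positive wide boxes is bounded by a constant times the number of pairs which are not good. By Observation 2, the total error has mean $O((\log K)^d/K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Let $\Omega_p$ be the event that $\cH(\Lambda)$ meets no box with $V_Q>L^d$, and that $\Lambda'$ contains no $y$ with $0<|y_i|<p$ for all $i$ and $\e(y)<L^{-d}$. By Lemma \ref{lem:universal}, \eqref{eq:prob} and \eqref{eq:boxes}, we have $\Pb(\Omega_p)=1-O(1/L)$. We estimate three errors.

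First, by Lemma \ref{lem:universal} and \eqref{eq:boxes}, the number of elements of $\cH(\Lambda)$ outside central boxes has mean $O(L^{d-1/2})$. After multiplication by $1_{\Omega_p}$, it has mean $O(L^{d-3/2}\log L)$. These elements include $\cH^\partial(\Lambda)$.

Second, apply Lemma \ref{lem:key} with $\psi(x)=\chi(V(x)/A)$ to every positive central box. Only boxes with $V_Q\ge2^{-d}A$ contribute. By \eqref{eq:boxes}, the total error has mean
\[
\ll L^{d-1}A^{-\eta/2}+L^dM^{-\eta/2}.
\]

Third, for $y>0$ the substitution $x_i=pz_i/y_i$ gives
\begin{equation}\label{eq:facet}
p^{1-r}\int_{x>0}\chi(V(x)/A)\,\delta(x\cdot y-p)\,dx=\frac{\theta_A(\e(y))}{(d-1)!\,\e(y)}.
\end{equation}
So the main terms from Lemma \ref{lem:key} add up to $D_A(\Lambda)$, except that the integrals \eqref{eq:facet} are restricted to central boxes. Consider the omitted part for $y$ in a box $R$. It vanishes if $\e_R>1$, and always has mean $O(1)$. Suppose that every $\log Y_i$ is at distance at least $2\sqrt L$ from $\{0,L/2,L\}$. Then $x$ lies in a central box unless some $z_i<4/M$, so the mean is $O(1/M)$. By \eqref{eq:boxes}, each level contributes $O(L^{d-3/2})$. There are $O(L)$ levels, and on $\Omega_p$ only $O(\log L)$ of them contribute. Adding the three errors proves both bounds for $\cE_A(\cA)$.

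Finally, \eqref{eq:prob} gives
\[
\E D_A(\Lambda)=\frac{1+O(1/p)}{(d-1)!}\sum_{\substack{y\in\Z^d_\prim\\0<y_i<p}}\frac{\theta_A(\e(y))}{y_1\cdots y_d}.
\]
On central boxes we replace the sum by an integral using Lemma \ref{lem:primitive}. Each other box contributes $O(1)$ to the sum and to the integral. By \eqref{eq:theta},
\[
\int_{[1,p]^d}\theta_A(\e(y))\frac{dy}{y_1\cdots y_d}=w_{d,k}L^d+O_A(L^{d-1}),
\]
and the formula for $\E D_A(\Lambda)$ follows.
\end{proof}

\section{Convergence of Birkhoff integrals}

Let $\X=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices, and let $\mu_\X$ be its invariant probability measure. For nonnegative $\psi\in C_c(\R^d)$, put $\widehat\psi(\Gamma)=\sum_{z\in\Gamma\setminus\{0\}}\psi(z)$. Siegel's formula \cite{Siegel} states that $\mu_\X(\widehat\psi)=\int\psi$.

For $t\in\R^d$ with $\sum t_i=rL$, let
\[
\Gamma_t=\operatorname{diag}(e^{-t_1},\dots,e^{-t_d})\Lambda\in\X .
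\]
Hyperplanes on which $\sum t_i$ is constant carry the measure $dt_1\cdots dt_{d-1}$. Call $t$ \emph{regular} if $\sqrt L\le t_i\le L-\sqrt L$ and $|t_i-t_j|\ge\sqrt L$ for all $i\ne j$. Since $v_{d,r}=v_{d,k}$, the regular $t$ form a set of measure $(v_{d,k}+o(1))L^{d-1}$.

We need the uniform equidistribution of expanding horospheres.

\begin{thm}[{see \cite[Prop.~2.2.1]{KM}}]\label{thm:horospheres}
Let $U$ be the group of upper triangular unipotent matrices. Let $g_s$ be a one-parameter diagonal subgroup of $\SL_d(\R)$ whose expanding horospherical subgroup is $U$. Let $\alpha\in C_c(U)$ be a probability density, and let $\varphi\in C_c(\X)$. Then
\[
\int_U\varphi(g_su\Gamma)\alpha(u)\,du\longrightarrow\mu_\X(\varphi)\qquad(s\to\infty),
\]
uniformly for $\Gamma$ in compact subsets of $\X$.
\end{thm}

\begin{lem}\label{lem:equidistribution}
Let $t=t(p)$ be regular. Then the law of $\Gamma_t$ converges weakly to $\mu_\X$. For nonnegative $\psi\in C_c(\R^d)$, the variables $\widehat\psi(\Gamma_t)$ are uniformly integrable.
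\end{lem}

\begin{proof}
Each $e^{t_i}$ tends to infinity and is $o(p)$. So \eqref{eq:prob} and a Riemann sum give
\begin{equation}\label{eq:siegelbound}
\limsup_{p\to\infty}\E\,\widehat\psi(\Gamma_t)\le\int\psi .
\end{equation}
By Mahler's criterion, the laws are tight. Let $\nu$ be a subsequential limit. Then $\nu(\widehat\psi)\le\int\psi$ for all nonnegative $\psi$. Every translate of $\nu$ satisfies the same inequality, so these translates form a tight family.

After passing to a further subsequence and permuting coordinates, we may assume that $t_1>\dots>t_d$. For $i<j$ and $h\in\Z$, the shear $x_i\mapsto x_i+hx_j$ preserves the law of $\Lambda$. It acts on $\Gamma_t$ as the shear with parameter $he^{t_j-t_i}$. Since $e^{t_j-t_i}\to0$, the measure $\nu$ is $U$-invariant. So is $(g_{-s})_*\nu$, and hence
\[
\nu(\varphi)=\int_\X\int_U\varphi(g_su\Gamma)\alpha(u)\,du\;d\big((g_{-s})_*\nu\big)(\Gamma).
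\]
Tightness and Theorem \ref{thm:horospheres} give $\nu=\mu_\X$.

By \eqref{eq:siegelbound}, Fatou's lemma and Siegel's formula, $\E\,\widehat\psi(\Gamma_t)\to\mu_\X(\widehat\psi)$. For nonnegative variables, this and convergence in distribution imply uniform integrability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:birkhoff}]
By \eqref{eq:prob} and \eqref{eq:boxes}, the expected number of $x\in\cH(\Lambda)$ with $0<V(x)\le s$ is $O(sL^{d-1})$. It therefore suffices to prove the following for each nonnegative $\beta\in C_c((0,\infty))$: the variable $T^{-1}\sum_{x\in\cH(\Lambda)}\beta(V(x))$ converges in mean to a constant depending only on $d$ and $\beta$.

Let $\omega$ be a continuous, compactly supported probability density on $\{\sum t_i=0\}$. For $x>0$, put
\[
\psi(x)=\beta(x_1\cdots x_d)\,\omega\Big(\big(\log x_i-\tfrac1d\log(x_1\cdots x_d)\big)_i\Big),
\]
and put $\psi=0$ elsewhere. Define $f_\omega(\Gamma)=\sum_{x\in\cH(\Gamma)}\psi(x)$. Then
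\begin{equation}\label{eq:birkhoff}
\sum_{x\in\cH(\Lambda)}\beta(V(x))=\int_{\sum t_i=rL}f_\omega(\Gamma_t)\,dt .
\end{equation}
Positive elements of $\cH(\Lambda)$ lie in $[1,p)^d$. So the integrand vanishes unless $t$ is within $O_{\beta,\omega}(1)$ of $[0,L]^d$, and by \eqref{eq:prob} its mean is always $O_{\beta,\omega}(1)$. The irregular $t$ thus contribute $o(T)$ in mean.

We have $0\le f_\omega\le\widehat\psi$. Suppose that no nonzero vector of $\Gamma$ has a zero coordinate. Then, for positive $x\in\Gamma$, the only lattice points on the boundary of $\prod[0,x_i]$ are $0$ and $x$. So $f_\omega$ is continuous at $\Gamma$, and such lattices have full measure. Put $c=\mu_\X(f_\omega)$. Lemma \ref{lem:equidistribution} gives
\[
\E|f_\omega(\Gamma_t)-c|\longrightarrow\|f_\omega-c\|_{L^1(\mu_\X)}
\]
uniformly over regular $t$. By \eqref{eq:birkhoff},
\[
\limsup_{p\to\infty}\E\,\Big|\frac1{v_{d,k}L^{d-1}}\sum_{x\in\cH(\Lambda)}\beta(V(x))-c\Big|\le\|f_\omega-c\|_{L^1(\mu_\X)}.
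\]

Now convolve $\omega$ with the uniform measure on a large ball. This replaces $f_\omega$ by an ergodic average over the diagonal group, and leaves $c$ unchanged. The diagonal group acts ergodically on $\X$ \cite{Moore}. By the mean ergodic theorem, the right-hand side can be made arbitrarily small.
\end{proof}

\section{Stable limit theorem}

This section proves Proposition \ref{prop:stable} by computing characteristic functions. Fix real numbers $\tau_\sigma$ for $\sigma\in\Sigma$, and let $\tau=\sum_\sigma\tau_\sigma$. Implied constants may now depend on these numbers and on $A$.

\subsection{Reduction to central boxes}
For $y$ with sign vector $\sigma\in\Sigma$, put
\[
\phi(y)=\frac{\tau_\sigma\theta_A(\e(y))}{T\e(y)},\qquad g(y)=1-e^{i\phi(y)}.
\]
Let $\cR$ be the set of central boxes with positive last cell and $(2L)^{-d}\le\e_R\le1$. It has $O(T\log L)$ elements. For $R\in\cR$, put
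\[
n_R=\log(Y_1/Y_2),\qquad a_R=\frac1{T\e_R}.
\]
In the coordinates of $R$, both $\phi1_R$ and $g1_R$ are $a_R$ times a standard weight. For an interval $I\subset\R$, let $\mathcal Y_I$ be the set of $y\in\Lambda'_\prim$ lying in a box $R\in\cR$ with $n_R\in I$. Define
\[
\Phi_I=\sum_{y\in\mathcal Y_I}\phi(y),\qquad\xi_I=\sum_{y\in\mathcal Y_I}g(y),\qquad m_I=\E\,\xi_I .
\]

Each box contributes $O(1/T)$ to the mean of $\sum|\phi(y)|$. Boxes with $\e_R<(2L)^{-d}$ contribute nothing on $\Omega_p$. So \eqref{eq:boxes} shows that
\begin{equation}\label{eq:reduction}
\sum_{\sigma\in\Sigma}\tau_\sigma\frac{(d-1)!\,D_A(\sigma\Lambda)}T-\Phi_\R\longrightarrow0\quad\text{in probability.}
\end{equation}
If $I$ has length at most $\ell$, where $\ell\ge1$, then $O(\ell L^{d-2}\log L)$ boxes of $\cR$ have $n_R\in I$. Hence
\begin{equation}\label{eq:mass}
\E\sum_{y\in\mathcal Y_I}\big(|\phi(y)|+|g(y)|\big)\ll\sum_{n_R\in I}a_R\e_R\ll\frac{\ell\log L}L .
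\end{equation}

Let $\varpi$ be the law of $t_1-t_2$ for $t$ uniform in $\{t\in[0,1]^d:\sum t_i=k\}$. It has a bounded density. Put
\[
\Theta=\sum_{\sigma\in\Sigma}\big(\Psi(\tau_\sigma)+i\tau_\sigma c'(A)\big).
\]

\begin{lem}\label{lem:intensity}
Let $J$ be a fixed interval, and let the endpoints of $I$ differ from those of $LJ$ by $O(\sqrt L)$. Then
\[
-m_I=\varpi(J)\,(i\tau\log T+\Theta)+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:prob} and Lemma \ref{lem:primitive}, we have $m_I=\zeta(d)^{-1}p^{-k}\int g+o(1)$, the integral being over the relevant boxes. Write $|y_i|=p^{t_i}$. Then
\[
p^{-k}dy=L^{d-1}dt_1\cdots dt_{d-1}\,d\e .
\]
For each $\e\in[L^{-d},1]$ and each sign vector, the permitted $t$ have measure $v_{d,k}\varpi(J)+O(L^{-1/2})$. The range $\e<L^{-d}$ contributes $O(1/L)$, and $T\int_0^1|g|\,d\e\ll\log L$. Therefore
\[
-m_I=\varpi(J)\sum_{\sigma\in\Sigma}T\int_0^1\big(e^{i\tau_\sigma\theta_A(\e)/(T\e)}-1\big)\,d\e+o(1).
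\]
Put $z=1/(T\e)$ and $\theta=\theta_A(1/(Tz))$. The summand is
\[
\int_{1/T}^\infty\big(e^{i\tau_\sigma\theta z}-1-i\tau_\sigma\theta z1_{z\le1}\big)\frac{dz}{z^2}
+i\tau_\sigma\int_{1/T}^1\theta_A(\e)\frac{d\e}\e .
\]
By \eqref{eq:theta} and dominated convergence, this equals $\Psi(\tau_\sigma)+i\tau_\sigma(\log T+c'(A))+o(1)$.
\end{proof}

\subsection{Averaging over shears}
For $h\in\Z$, let $u_h(y)=y+hy_2e_1$ and $u_h^-(y)=y+hy_1e_2$. These maps preserve primitivity and the law of $\Lambda'$. For a function $F$ of $\Lambda'$, we write $F\circ u_h$ for its value at $u_h\Lambda'$. Put
\[
P_NF=\frac1{2N+1}\sum_{|h|\le N}F\circ u_h ,
\]
and define $P_N^-$ in the same way using $u_h^-$.

A small shear has little effect. If $|h|Y_2\le Y_1$, then
\[
\sum_{y\in\Z^d}\big|(\phi1_R)(u_hy)-(\phi1_R)(y)\big|\ll a_R|R|\,|h|\,Y_2/Y_1,
\]
and only vectors which are nonzero modulo $p$ contribute. Let $\Phi$ be the sum of $\phi$ over the points of $\Lambda'_\prim$ in any collection of boxes of $\cR$ with $n_R\ge n$. It follows that
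\begin{equation}\label{eq:invariance}
\E\,\big|e^{i\Phi}\circ u_h-e^{i\Phi}\big|^2\le2\,\E|\Phi\circ u_h-\Phi|\ll|h|e^{-n}\log L\qquad(|h|\le e^n).
\end{equation}

In contrast, averaging over larger shears makes the contribution of a box nearly constant. Let $\xi_R=\sum_{y\in\Lambda'_\prim\cap R}g(y)$.

\begin{lem}\label{lem:shear}
Let $R\in\cR$ satisfy $n_R\ge\sqrt L$. Suppose that $q=NY_2/Y_1$ satisfies
\[
\tfrac12L^{1/4}\le\log q\le2L^{1/3}.
\]
Then $\E|P_N\xi_R-\E\,\xi_R|\ll L^{-d}/T$.
\end{lem}

\begin{proof}
Put $g_R=g1_R$. Then $P_N\xi_R=\sum_{y\in\Lambda'_\prim}\bar g(y)$, where $\bar g(y)$ is the average of $g_R(u_hy)$ over $|h|\le N$. For $y_2\ne0$, define
\[
\tilde g(y)=\frac{1_{|y_1|\le N|y_2|}}{2N|y_2|}\int_\R g_R(s,y_2,\dots,y_d)\,ds ,
\]
so that $\int\tilde g=\int g_R$. Let $R'$ be obtained from $R$ by replacing its first cell with $[-3qY_1,3qY_1]$. Both $\bar g$ and $\tilde g$ are supported in $R'$ and are $O(a_R/q)$.

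If $|y_1|\le N|y_2|-2Y_1$, then comparison of a Riemann sum with its integral gives $|\bar g(y)-\tilde g(y)|\ll a_R/N$. If $|y_1|>N|y_2|+2Y_1$, both functions vanish. Only $O(|R|)$ integer points of $R'$ lie between these two ranges. By \eqref{eq:prob},
\[
\E\sum_{y\in\Lambda'_\prim}|\bar g(y)-\tilde g(y)|\ll\frac1T\Big(\frac{Y_2}{Y_1}+\frac1q\Big)\ll\frac{L^{-d}}T .
\]

Now use the coordinates $y_1/(qY_1),\,y_2/Y_2,\dots,y_d/Y_d$. In these coordinates $(q/a_R)\tilde g$ and $1_{R'}$ are standard weights. The lattice $\Lambda'$ has determinant $\Delta^d$, where $\Delta^d=1/(q\e_R)$ lies between $e^{-2L^{1/3}}$ and $e^{-L^{1/4}/3}$.

In the original coordinates, the ball of radius $\Delta/L$ has half-sides in $[1,p)$ and contains $O(p^kL^{-d})$ integer points. So the event $\Omega'$ that $\Lambda'$ has first minimum $\lambda\ge\Delta/L$ has probability $1-O(L^{-d})$. On $\Omega'$, equation \eqref{eq:transference} gives $\rho\ll\Delta L^{d-1}$, and thus $\rho+\rho^d/\lambda\ll L^{-d}$. Lemma \ref{lem:primitive} then yields, on $\Omega'$,
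\begin{align*}
\sum_{y\in\Lambda'_\prim}\tilde g(y)&=\frac1{\zeta(d)p^k}\int g_R+O(L^{-d}/T),\\
\#(\Lambda'_\prim\cap R')&=\frac{\operatorname{vol}R'}{\zeta(d)p^k}\big(1+O(L^{-d})\big).
\end{align*}

By \eqref{eq:prob} and Lemma \ref{lem:primitive} applied to $\Z^d$, the two right-hand sides also give $\E\,\xi_R$ and $\E\,\#(\Lambda'_\prim\cap R')$, respectively. Subtracting the contribution of $\Omega'$ from the latter expectation, we obtain
\[
\E\big[\#(\Lambda'_\prim\cap R')(1-1_{\Omega'})\big]\ll q\e_RL^{-d}.
\]
Multiplication by $a_R/q$ shows that the complement of $\Omega'$ contributes $O(L^{-d}/T)$ as well.
\end{proof}

\begin{lem}\label{lem:onesided}
Let $I\subset[\sqrt L,\infty)$ be an interval. Let $G$ be a function of $\Lambda'$ with $|G|\le1$ and $G\circ u_h=G$ for all $h$. Then
\[
\E\big[Ge^{i\Phi_I}\big]=e^{-m_I}\,\E G+o(1),
\]
uniformly in $I$ and $G$. The same holds for $I\subset(-\infty,-\sqrt L]$, with $u_h^-$ in place of $u_h$.
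\end{lem}

\begin{proof}
By symmetry, it suffices to prove the first statement. We may assume $I\subset[\sqrt L,L]$. Divide $I$, from right to left, into blocks $I_1,I_2,\dots$ of length at most $L^{1/3}$, separated by gaps of length $L^{1/4}$. We use $O(L^{2/3})$ blocks and allow a shorter gap at the end. By \eqref{eq:mass}, deleting the gaps changes $m_I$ by $o(1)$, and changes $\Phi_I$ by $o(1)$ in mean.

Write $\xi_j=\xi_{I_j}$ and $m_j=m_{I_j}$. Put $F_0=1$ and $F_j=F_{j-1}e^{i\Phi_{I_j}}$. Since $|1-g|=1$,
\[
\big|e^{i\Phi_{I_j}}-(1-\xi_j)\big|\le\sum_{\substack{y,y'\in\mathcal Y_{I_j}\\y\ne y'}}|g(y)g(y')| .
\]
Distinct primitive vectors with positive last coordinate are linearly independent. By Lemma \ref{lem:pairs} with $M_1=M/2$, and by \eqref{eq:mass}, the right-hand side has mean
\[
\ll L^{-4/3}(\log L)^2+L^{O(1)}/M .
\]
Adding the diagonal terms, we also get $\E|\xi_j|^2\ll L^{O(1)}$.

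Let $N=\lceil\exp(\sup I_j+\frac12L^{1/4})\rceil$. For $|h|\le N$, invariance of the law and of $G$ gives
\begin{align*}
\E[GF_{j-1}\xi_j]&=\E\big[G\,(F_{j-1}\circ u_h)(\xi_j\circ u_h)\big]\\
&=\E\big[GF_{j-1}(\xi_j\circ u_h)\big]+O\big(L^{O(1)}e^{-L^{1/4}/4}\big).
\end{align*}
The second step uses \eqref{eq:invariance} and the Cauchy--Schwarz inequality. Average over $h$. Lemma \ref{lem:shear} applies to every box with $n_R\in I_j$, and allows us to replace $P_N\xi_j$ by $m_j$. Collecting the errors, we obtain
\[
\E[GF_j]=(1-m_j)\,\E[GF_{j-1}]+r_j,\qquad\sum_j|r_j|=o(1).
\]
Now $\operatorname{Re}m_j\ge0$, and $\sum_j|m_j|^2=o(1)$ by \eqref{eq:mass}. We may therefore replace $1-m_j$ by $e^{-m_j}$, which has modulus at most $1$, and iterate.
\end{proof}

\subsection{Decoupling the two halves}
To combine positive and negative values of $n_R$, we use the following result. Its norms are taken with respect to counting measure.

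\begin{thm}[{\cite[Prop.~2]{BG}}]\label{thm:BG}
For $0<\gamma<3/4$ there is $c>0$ such that the following holds for all large $p$. Let $\nu$ be a symmetric probability measure on $\SL_2(\F_p)$. Suppose that $\|\nu\|_\infty<p^{-\gamma}$, that $\|\nu\|_2>p^{-3/2+\gamma}$, and that $(\nu*\nu)(G_0)<p^{-\gamma}$ for every proper subgroup $G_0$. Then $\|\nu*\nu\|_2<p^{-c}\|\nu\|_2$.
\end{thm}

The group $\SL_2(\F_p)$ acts on the first two coordinates of $\F_p^d$, and hence unitarily on functions of $\Lambda'$. Let $\Pi$ be the operator which averages over this group.

\begin{lem}\label{lem:expansion}
Fix $0<\gamma<1/10$, and let $N=\lfloor p^\gamma\rfloor$. Then $\|P_NP_N^--\Pi\|\to0$ in operator norm.
\end{lem}

\begin{proof}
Let $\mu$ be the law of $u_hu_{h'}^-$ in $\SL_2(\F_p)$, for $h,h'$ independent and uniform in $[-N,N]\cap\Z$. We claim that every left coset of a proper subgroup $G_0$ has measure at most $1/(2N+1)$.

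Suppose not. Then the coset contains two of these products with the same $h$, so $G_0$ contains the whole lower unipotent group. The coset also contains two products with the same $h'$. Thus $G_0$ contains $u^-_{-h'}u_au^-_{h'}$ for some $a\not\equiv0$, and hence contains the upper unipotent group. These two groups generate $\SL_2(\F_p)$, a contradiction.

Let $\nu=\check\mu*\mu$, where $\check\mu$ is the image of $\mu$ under inversion. Every convolution power of $\nu$ is symmetric and is an average of left translates of $\mu$. It therefore gives mass less than $p^{-\gamma}$ to each point and to each proper subgroup. Applying Theorem \ref{thm:BG} to $\nu,\nu^{*2},\nu^{*4},\dots$, we find $n=O_\gamma(1)$ with $\|\nu^{*n}\|_2\le p^{-3/2+\gamma}$.

A nontrivial irreducible representation $\pi$ has dimension at least $(p-1)/2$. Plancherel's formula gives
\[
\frac{p-1}2\,\|\pi(\mu)\|^{4n}\le p^3\|\nu^{*n}\|_2^2\le p^{2\gamma}.
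\]
Hence $\|\pi(\mu)\|\to0$, uniformly over nontrivial $\pi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}

\begin{proof}
By \eqref{eq:reduction} and L\'evy's continuity theorem, it suffices to show that
\begin{equation}\label{eq:goal}
\E\exp\big(i(\Phi_\R-\tau\log T)\big)\longrightarrow e^\Theta .
\end{equation}
Fix $0<\gamma<1/10$ and put $N=\lfloor p^\gamma\rfloor$. Divide $\R$ into the five intervals
\[
I_\pm=\pm[2\gamma L,\infty),\qquad I_\pm^0=\pm[\sqrt L,2\gamma L),\qquad(-\sqrt L,\sqrt L).
\]
The last interval is negligible by \eqref{eq:mass}.

Let $F_\pm=e^{i\Phi_{I_\pm}}$. By \eqref{eq:invariance} and its analogue for $u_h^-$, both $P_NF_+-F_+$ and $P_N^-F_--F_-$ tend to zero in mean square. Lemma \ref{lem:expansion} gives
\[
\E[F_+F_-]=\E\big[F_+\cdot P_NP_N^-F_-\big]+o(1)=\E[F_+\cdot\Pi F_-]+o(1).
\]
The function $\Pi F_-$ is bounded by $1$, is invariant under every $u_h$, and has the same mean as $F_-$. Two applications of Lemma \ref{lem:onesided} yield
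\[
\E[F_+F_-]=e^{-m_{I_+}-m_{I_-}}+o(1).
\]
Put $b=\varpi([0,2\gamma])=\varpi([-2\gamma,0])$, so that $b\ll\gamma$. By Lemma \ref{lem:intensity},
\[
\E\big[F_+F_-e^{-i(1-2b)\tau\log T}\big]\longrightarrow e^{(1-2b)\Theta}.
\]

It remains to treat $F_\pm^0=\exp\big(i(\Phi_{I_\pm^0}-b\tau\log T)\big)$. Lemmas \ref{lem:onesided} and \ref{lem:intensity} give $\E F_\pm^0\to e^{b\Theta}$. Since $|F_\pm^0|=1$,
\[
\E|F_\pm^0-1|^2=2-2\operatorname{Re}\E F_\pm^0\ll\gamma+o(1).
\]
The left-hand side of \eqref{eq:goal} is therefore $e^\Theta+O(\sqrt\gamma)+o(1)$. Letting $\gamma\to0$ proves \eqref{eq:goal}, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
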